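\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\n}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{A short proof of the gradient bound for degenerate quasi-linear\\ parabolic equations with Kato-type coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
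\maketitle

\begin{abstract}
Liskevich, Skrypnik and Sobol proved that weak solutions of quasi-linear degenerate parabolic equations with differentiable structure and Kato-type coefficients have locally bounded spatial gradient. We give a short proof of this theorem under weaker hypotheses. The solution is approximated by solutions of uniformly parabolic problems in which a penalty replaces the lower order term, and their gradients are bounded by one application of a linear estimate.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the spatial Lipschitz regularity of weak solutions to parabolic equations of $p$-Laplacian type with singular coefficients. We give a new proof of the main theorem of Liskevich, Skrypnik and Sobol \cite[Theorem~1.3]{LSS}.

Given a domain $\Om\subset\R^N$, $T>0$ and $p\ge2$, consider the equation
\begin{equation}\label{eq}
u_t-\div\A(x,t,u,\n u)=b(x,t,u,\n u)\quad\text{in }\Om_T=\Om\times(0,T).
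\end{equation}
Here $\A(x,t,s,z)$ and $b(x,t,s,z)$ are Carath\'eodory functions, $\A$ is differentiable in $x,s,z$, and
\begin{gather}
\label{s1}
|\A|\le c_1(|z|^{p-1}+1),\qquad
|\partial_z\A|\le c_1(|z|^{p-2}+1),\qquad
\lan(\partial_z\A)\mu,\mu\ran\ge c_0|z|^{p-2}|\mu|^2\quad(\mu\in\R^N),\\
\label{s2}
|\partial_s\A|\le g_1(x)|z|^{p-2}+f_1(x),\qquad
|\partial_x\A|\le g_2(x)|z|^{p-1}+f_2(x),\\
\label{s3}
|b|\le g(x)|z|^{p-1}+f(x)(|s|^{p-1}+1).
\end{gather}
The constants $c_0,c_1$ are positive. The coefficients $f,f_1,f_2,g,g_1,g_2$ are nonnegative and are extended by zero outside $\Om$. They will be locally integrable, so the derivatives of $\A$ are also its distributional derivatives.

A weak solution is a function $u\in L^p_{loc}\big((0,T);W^{1,p}_{loc}(\Om)\big)\cap C\big((0,T);L^2_{loc}(\Om)\big)$ that satisfies \eqref{eq} in the sense of distributions. Local boundedness of $u$ is a standing assumption in \cite{LSS} (sufficient conditions are given in \cite{LS}), and we keep it. We need it only to control $|s|^{p-1}$ in \eqref{s3}.

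The conditions on the coefficients involve the Wolff potentials
\[
W^{f}_p(x,R)=\int_0^R\Big(r^{p-N}\int_{B_r(x)}f\,dy\Big)^{\frac1{p-1}}\frac{dr}r,
\qquad
P^{f}(x,R)=\int_0^R\Big(r^{2-N}\int_{B_r(x)}f^2\,dy\Big)^{\frac12}\frac{dr}r .
\]
In \cite{LSS} the second one is written $W^{f^2}_{\frac23,3}$. It is a seminorm in $f$. The Kato-type conditions $f\in K_p$ and $f^2\in K_{\frac23,3}$ mean that $W^f_p(x,R)$ and $P^f(x,R)$, respectively, tend to zero as $R\to0$, locally uniformly in $x$.

Gradient bounds for the evolution $p$-Laplacian go back to DiBenedetto and Friedman \cite{DF}; see also \cite[Chapter~VIII]{DiB}. Duzaar and Mingione \cite{DM} used $P^f$ to obtain Lipschitz estimates for elliptic equations and systems. Kuusi and Mingione bounded the gradient by potentials of the datum for parabolic systems modelled on $u_t-\Delta_pu=V(x,t)$ \cite{KM1}, and for equations with measure data \cite{KM2}. For \eqref{eq}, where $\A$ and $b$ depend on all their arguments, the only proof known to us is that of \cite{LSS}. It has three stages. A solution whose gradient has high integrability is constructed by Moser iteration and a compactness argument for nonlinear functions of the gradient. A uniqueness argument in the manner of Tolksdorf \cite{To} identifies it with $u$. Finally, the Kilpel\"ainen--Mal\'y iteration \cite{KiMa} is carried out for the degenerate equation, with implicitly defined levels and a new time scale at each step.

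Our argument rests on two observations. First, a gradient estimate uses only the size of the right hand side, so an approximating equation need not contain $b$. We replace $b$ by a penalty of the same size which has the sign of $u-v$, where $v$ is the approximate solution. The penalty absorbs the errors caused by $b$ and by the dependence of $\A$ on $s$, and a single energy estimate gives $\n v\to\n u$. This takes the place of the compactness and uniqueness arguments. Second, we cut $\A$ off to linear growth for $|z|\ge n$. The approximating equation is then uniformly parabolic, and its structure bounds depend only on $\min\{1+|\n v|,n\}$, which is bounded from the outset. Near a point where a weighted supremum of this quantity is almost attained, a linear estimate applies. No higher integrability of the gradient, and no regularity theory for degenerate equations, is needed.

The main result is the following.

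\begin{theorem}\label{main}
There is $\nu>0$, depending only on $N,p,c_0,c_1$, with the following property. Let \eqref{s1}--\eqref{s3} hold, and suppose that for every $\Om'\Subset\Om$
\begin{equation}\label{cond}
\lim_{R\to0}\sup_{x\in\Om'}\Big[W_p^{g^p}(x,R)+P^{g+g_1+g_2+f_1}(x,R)\Big]<\nu,
\qquad
\lim_{R\to0}\sup_{x\in\Om'}P^{f+f_2}(x,R)<\infty .
\end{equation}
Then $\n u\in L^\infty_{loc}(\Om_T)$ for every locally bounded weak solution $u$ to \eqref{eq}. In particular, this is so if $g^p\in K_p$ and the squares of all six coefficients belong to $K_{\frac23,3}$.
\end{theorem}

It follows by scaling from a local estimate. We write $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$. Unless stated otherwise, $\g$ denotes positive constants that depend only on $N,p,c_0,c_1$.

\begin{theorem}\label{local}
There is $\nu_0>0$, depending only on $N,p,c_0,c_1$, with the following property. Let $\A$ satisfy \eqref{s1}, let $u$ be a weak solution to \eqref{eq}, and let $Q_{2R}=Q_{2R}(x_0,t_0)\Subset\Om_T$. Suppose that for $(x,t)\in Q_{2R}$
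\begin{equation}\label{F}
|\partial_x\A|+(1+|z|)|\partial_s\A|\le F(x)(1+|z|)^{p-1},\qquad
|b(x,t,u,\n u)|\le g(x)|\n u|^{p-1}+F(x),
\end{equation}
where $0\le g\le F$ and
\begin{equation}\label{small}
\sup_{x\in B_{2R}(x_0)}\Big[W_p^{g^p}(x,8R)+P^F(x,8R)\Big]\le\nu_0 .
\end{equation}
Then
\begin{equation}\label{est}
\esssup_{Q_{R/2}}|\n u|\le\g+\g\Big(R^{-N-2}\iint_{Q_R}|\n u|^p\,dx\,dt\Big)^{\frac12}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1.3 of \cite{LSS} assumes that $W_p^{g^p}$, $W_p^{g_1^p}$ and the potentials $P$ of all six coefficients are small, so it is contained in Theorem~\ref{main}. The condition on $g_1^p$ turns out to be superfluous, and so does the assumption $\lan\A,z\ran\ge c_0|z|^p$ made there. That smallness of $f$ and $f_2$ can be removed by scaling was observed in \cite[Corollary~1.4]{LSS}. The $L^q$-estimates of \cite{LSS} for form bounded coefficients are neither used nor reproved here.
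\end{remark}

\begin{remark}
Several ingredients are borrowed. Comparing $u$ with the solution of an auxiliary problem whose right hand side is built from $u$ is Tolksdorf's idea \cite{To}, also followed in \cite{LSS}. Our penalty is modelled on the bounded penalties used for obstacle problems \cite[Chapter~IV]{KS}. Approximation by truncation at large gradients is common practice; see, e.g., \cite{BM}. Rescaling time by the size of the gradient is DiBenedetto's method \cite{DiB}. It was combined with potential estimates in \cite{KM1}, which is the closest precedent for Proposition~\ref{bound}. What we have not found in the literature is the penalized approximation of Section~\ref{sec-approx}, together with Proposition~\ref{conv}.
\end{remark}

\subsection{Auxiliary facts}

We use the following textbook results. For a ball $B$ put $I\phi(x)=\int_B|x-y|^{1-N}\phi(y)\,dy$.
\begin{itemize}
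\item[(a)] If $\phi\in W_0^{1,1}(B)$, then $|\phi|\le\g I(|\n\phi|)$ a.e.\ in $B$ \cite[Lemma~7.14]{GT}.
\item[(b)] If $\phi\in L^\infty(J;L^2(B))\cap L^2(J;W^{1,2}_0(B))$ for an interval $J$, then \cite[Proposition~I.3.1]{DiB}
\[
\|\phi\|^2_{L^{2(N+2)/N}(B\times J)}\le\g\Big(\esssup_{t\in J}\int_B\phi^2dx+\iint_{B\times J}|\n\phi|^2dx\,dt\Big).
\]
\item[(c)] For a Radon measure $\sigma$ on $\R^N$ and $q>1$, the centred maximal operator $M_\sigma$ is bounded on $L^q(\sigma)$, with a bound depending only on $N$ and $q$ \cite[Theorem~2.19]{Ma}.
\item[(d)] Let $V=W^{1,2}_0(B)$. Let $\mathcal T(t):V\to V^*$, $t\in(t',t'')$, be measurable in $t$ and uniformly Lipschitz, with $\mathcal T(\cdot)0\in L^2(t',t'';V^*)$. Suppose that, for some $c,C>0$ and all $\phi_1,\phi_2\in V$,
\[
\lan\mathcal T(t)\phi_1-\mathcal T(t)\phi_2,\phi_1-\phi_2\ran\ge c\|\n(\phi_1-\phi_2)\|_2^2-C\|\phi_1-\phi_2\|_2^2 .
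\]
Then the problem $\phi_t+\mathcal T(t)\phi=0$, $\phi(t')=0$, has a solution $\phi\in L^2(t',t'';V)$ with $\phi_t\in L^2(t',t'';V^*)$. This is Lions' theorem on monotone evolution equations \cite[Proposition~III.4.1]{Sh}, applied to $\exp(-Ct)\phi$.
\end{itemize}
Lebesgue points of functions of $(x,t)$ are taken with respect to the cylinders $Q_r$.

The two lemmas below are known in substance, and we include their proofs. The first is the Kilpel\"ainen--Mal\'y iteration \cite{KiMa} in its simplest setting; compare \cite{DM,KM1} and \cite[Lemma~3.1]{BM}.

\begin{lemma}\label{linear}
Let $w,\n w,G\in L^2(Q_r)$ and $a\in L^\infty(Q_r;\R^{N\times N})$, where $Q_r=Q_r(x_1,t_1)$, and let $w_t=\div(a\n w+G)$ in $Q_r$. Suppose that, for some $k\in\R$ and $\varkappa\ge1$,
\[
\lan a\mu,\mu\ran\ge\varkappa^{-1}|\mu|^2,\qquad|a|\le\varkappa,\qquad|G|\le F(x)\qquad\text{a.e.\ on }\{w>k\}.
\]
If $(x_1,t_1)$ is a Lebesgue point of $w$, then, with $\g=\g(N,\varkappa)$,
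\[
w(x_1,t_1)\le k+\g\Big(r^{-N-2}\iint_{Q_r}(w-k)_+^2\Big)^{\frac12}+\g P^F(x_1,2r).
\]
\end{lemma}

\begin{proof}
Put $r_j=2^{-j}r$, $Q^j=Q_{r_j}(x_1,t_1)$, $k_0=k$ and, with $L>0$ to be fixed,
\[
E_j=\Big(r_j^{-N-2}\iint_{Q^j}(w-k_j)_+^2\Big)^{\frac12},\qquad
F_j=\Big(r_j^{2-N}\int_{B_{r_j}(x_1)}F^2\Big)^{\frac12},\qquad
k_{j+1}=k_j+LE_j .
\]
Take $\eta\in C_c^\infty(Q^j)$ with $0\le\eta\le1$, $\eta=1$ on $Q^{j+1}$ and $|\n\eta|^2+|\eta_t|\le\g r_j^{-2}$. Testing the equation by $(w-k_j)_+\eta^2$, we find that $\phi=(w-k_j)_+\eta$ satisfies
\[
\esssup_t\int\phi^2+\iint|\n\phi|^2\le\g r_j^{-2}\iint_{Q^j}(w-k_j)_+^2+\g\iint_{Q^j}F^2\le\g r_j^N(E_j+F_j)^2 .
\]
By Chebyshev's inequality $|Q^j\cap\{w>k_{j+1}\}|\le L^{-2}r_j^{N+2}$. Hence H\"older's inequality and (b) give
\[
E_{j+1}^2\le\g r_j^{-N-2}\big(L^{-2}r_j^{N+2}\big)^{\frac2{N+2}}\|\phi\|_{2(N+2)/N}^2\le\g L^{-\frac4{N+2}}(E_j+F_j)^2 .
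\]
Fix $L=L(N,\varkappa)$ so that $E_{j+1}\le\frac12(E_j+F_j)$. Then $\sum_jE_j\le2E_0+\sum_jF_j\le2E_0+\g P^F(x_1,2r)$, which we may assume finite. The mean of $w$ over $Q^j$ is at most $k_j+\g E_j$, and $E_j\to0$. Therefore $w(x_1,t_1)\le k+L\sum_jE_j$.
\end{proof}

The second lemma is a dual form of the Hardy-type inequality used in \cite{LS,LSS}. The proof is the usual combination of Wolff's inequality \cite{HW} with a maximal function; cf.\ \cite{COV}.

\begin{lemma}\label{hardy}
Let $B$ be a ball of radius $R$, $g\ge0$ and $\omega=\sup_{x\in B}W_p^{g^p}(x,8R)<\infty$. Then, with $p'=\frac p{p-1}$,
\[
\|I(g\phi)\|_{L^{p'}(B)}\le\g\,\omega^{1/p'}\|\phi\|_{L^{p'}(B)}\qquad\text{for all }\phi\ge0 .
\]
\end{lemma}

\begin{proof}
Write $q=p'$, so that $q-1=\frac1{p-1}\le1$. Let $d\mu=g\phi\,dx$ and $d\sigma=g^pdx$, both restricted to $B$. Then $d\mu=h\,d\sigma$, where $h=\phi g^{1-p}$ on $\{g>0\}$, and $\int h^qd\sigma\le\int_B\phi^qdx$.

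Put $r_j=2^{1-j}R$ and $a_j(x)=r_j^{1-N}\mu(B_{r_j}(x))$ for $j\ge0$. On $B$ we have $I(g\phi)\le\g\sum_ja_j$, and
\[
\Big(\sum_ja_j\Big)^q\le q\sum_ja_j\Big(\sum_{i\le j}a_i\Big)^{q-1}\le q\sum_{i\le j}a_ja_i^{q-1}.
\]
For $i\le j$, Fubini's theorem gives
\[
\int a_ja_i^{q-1}dx=r_j^{1-N}\int\!\int_{B_{r_j}(y)}a_i(x)^{q-1}dx\,d\mu(y)\le\g r_j\int\big(r_i^{1-N}\mu(B_{2r_i}(y))\big)^{q-1}d\mu(y).
\]
Sum over $j\ge i$ and then over $i$. Since $\mu(B_r(y))\le M_\sigma h(y)\,\sigma(B_r(y))$, we obtain
\[
\int_BI(g\phi)^qdx\le\g\int\sum_i\big(r_i^{p-N}\mu(B_{2r_i}(y))\big)^{\frac1{p-1}}d\mu(y)\le\g\,\omega\int(M_\sigma h)^{q-1}h\,d\sigma .
\]
H\"older's inequality and (c) complete the proof.
\end{proof}

\section{Approximation of a weak solution}\label{sec-approx}

Assume the hypotheses of Theorem~\ref{local}. Set $B=B_R(x_0)$, $Q=Q_R(x_0,t_0)$ and $X=(x,t)$. Norms and double integrals are over $Q$. We abbreviate $\mathbf a=\A(X,u,\n u)$ and $b=b(X,u,\n u)$. By \eqref{small}, $F\in L^2(B_{2R})$ and $g\in L^p(B_{2R})$, so $b\in L^1(Q_{2R})$.

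\paragraph{Mollification.}
Let $0<\eps<\min\{1,R,R^2\}$. The subscript $\eps$ denotes convolution with the standard radial mollifier of radius $\eps$ in each of the variables $x,t,s,z$ on which a function depends. Then $u_\eps$ is smooth on $\overline Q$ and
\begin{equation}\label{ueps}
\partial_tu_\eps-\div\A_\eps(X,u_\eps,\n u_\eps)=\div\rho_\eps+b_\eps,
\qquad\rho_\eps:=\mathbf a_\eps-\A_\eps(X,u_\eps,\n u_\eps).
\end{equation}
Moreover,
\begin{equation}\label{rho}
\|\rho_\eps\|_{p'}\to0\quad\text{as }\eps\to0 .
\end{equation}
Indeed, $X\mapsto\A(X,\cdot,\cdot)$ is a bounded measurable map into $C(K;\R^N)$ for each compact $K\subset\R\times\R^N$. By Lebesgue's differentiation theorem for such maps, $\A_\eps(X,\cdot,\cdot)\to\A(X,\cdot,\cdot)$ locally uniformly for a.e.\ $X$. Hence $\A_\eps(X,u_\eps,\n u_\eps)\to\mathbf a$ a.e. The majorants $\g(1+|\n u_\eps|)^{p-1}$ converge in $L^{p'}$, so this convergence holds in $L^{p'}$. As $\mathbf a_\eps\to\mathbf a$ in $L^{p'}$ too, \eqref{rho} follows.

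\paragraph{Truncation.}
Define
\begin{gather}
\label{n}
n=\eps^{-1}\big(1+\|\n u_\eps\|_\infty+\|\rho_\eps\|_\infty+R\|b_\eps\|_\infty\big),\\
\nonumber
m(z)=\min\{|z|,n\},\qquad Z(z)=\min\{1+|z|,n\},\qquad H(z)=m(z)^{p-2}|z|^2 .
\end{gather}
Considering $|z|\le n$ and $|z|>n$ separately, we see that
\begin{equation}\label{H}
m(z)^p\le H(z)\le|z|^p,\qquad|z|\le m(z)+n^{1-p}H(z).
\end{equation}
Fix a smooth nondecreasing function $\psi$ with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$, and put
\[
\cA(X,s,z)=\Big(1-\psi\Big(\frac{|z|}{2n}\Big)\Big)\A_\eps(X,s,z)+\Lambda n^{p-2}\psi\Big(\frac{|z|}n\Big)z .
\]
This field is smooth and equals $\A_\eps$ for $|z|\le n$. In particular, $\A_\eps$ may be replaced by $\cA$ in \eqref{ueps}.

\begin{lemma}\label{field}
There are $\Lambda,c_2,c_3>0$, depending only on $N,p,c_0,c_1$, such that for $X\in Q$
\begin{gather}
\label{A1}
\lan(\partial_z\cA)\mu,\mu\ran\ge\g^{-1}(\eps+m(z))^{p-2}|\mu|^2,\qquad|\partial_z\cA|\le\g Z(z)^{p-2},\\
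\label{A2}
|\partial_x\cA|+(1+|z|)|\partial_s\cA|\le\g F_\eps Z(z)^{p-1},\\
\label{A3}
\lan\cA(X,s,z)-\cA(X,s',z'),z-z'\ran\ge c_2H(z-z')-c_3F_\eps Z(z)^{p-1}|s-s'| .
\end{gather}
\end{lemma}

\begin{proof}
The upper bounds in \eqref{s1} and the first bound in \eqref{F} pass to $\A_\eps$, with $F_\eps$ for $F$ and a factor $\g$. The first term of $\cA$ vanishes unless $|z|\le4n$, where $1+|z|\le5Z$. The second vanishes unless $|z|\ge n$, where $Z=n$. This gives \eqref{A2}, the upper bound in \eqref{A1}, and, with $Z=Z(z)$,
\begin{equation}\label{osc}
|\cA(X,s,z)-\cA(X,s',z)|\le\g Z^{p-2}\min\{F_\eps|s-s'|,Z\}.
\end{equation}

A fixed fraction of the mass of the mollifier lies in the set $\{\zeta:\lan\zeta,z\ran\le0,\ |\zeta|\ge\eps/2\}$, on which $|z-\zeta|^2\ge|z|^2+\eps^2/4$. Thus $\partial_z\A_\eps\ge\g^{-1}(\eps+|z|)^{p-2}$ as a quadratic form. The derivative of the second term of $\cA$ is nonnegative, so the lower bound in \eqref{A1} holds for $|z|\le2n$. For $|z|\ge2n$ that derivative is $\Lambda n^{p-2}$ times the identity, while the derivative of the first term is bounded by $\g n^{p-2}$. It suffices to fix $\Lambda$ large.

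To prove \eqref{A3}, let $\tau=|z-z'|$. At least half of the segment $[z',z]$ lies outside the ball of radius $\tau/4$ about the origin. So \eqref{A1} yields
\[
\lan\cA(X,s',z)-\cA(X,s',z'),z-z'\ran\ge2c_2H(z-z').
\]
By \eqref{osc}, the remaining term is at most $\g\tau Z^{p-2}\min\{F_\eps|s-s'|,Z\}$ in absolute value. Put $\varkappa=\max\{1,\g/c_2\}$ with this $\g$. If $\tau\le\varkappa Z$, the term is at most $\g\varkappa F_\eps Z^{p-1}|s-s'|$. If $\tau>\varkappa Z$, then $m(z-z')\ge Z$, and the term is at most $\g\tau Z^{p-1}\le c_2\tau^2Z^{p-2}\le c_2H(z-z')$.
\end{proof}

\paragraph{Penalization.}
Let $c_4=c_3+2^p$ and $\theta(s)=\max\{-1,\min\{n^ps,1\}\}$, so that $s\theta(s)\ge|s|-n^{-p}$. The approximating problem is
\begin{equation}\label{pen}
\begin{cases}
v_t-\div\cA(X,v,\n v)=\cB:=-c_4F_\eps Z(\n v)^{p-1}\theta(v-u_\eps)&\text{in }Q,\\
v=u_\eps&\text{on the parabolic boundary of }Q.
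\end{cases}
\end{equation}

\begin{lemma}\label{exist}
Problem \eqref{pen} has a solution $v$ with $\n v\in L^2(Q)$ and $D^2v\in L^2_{loc}(Q)$. Each of the functions $w=\pm\partial_{x_i}v$ satisfies
\begin{equation}\label{diff}
w_t=\div(a\n w+G)\ \text{ in }Q,\qquad a=\partial_z\cA(X,v,\n v),\qquad|G|\le\g F_\eps Z(\n v)^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Here $\eps$ is fixed, and $C$ may depend on it. By \eqref{A1} and \eqref{A2}, the derivatives of $\cA$ in $x,s,z$ are bounded and $\partial_z\cA$ is uniformly positive definite. The penalty $\cB$ is a bounded, uniformly Lipschitz function of $(v,\n v)$. Hence (d), applied to the equation for $v-u_\eps$, gives a solution.

Let $v^h=h^{-1}\big(v(x+h\mathbf e_i,t)-v(x,t)\big)$. The corresponding difference quotient of $\cB$ is the $x_i$-derivative of the bounded function $\int_0^1\cB(x+\tau h\mathbf e_i,t)\,d\tau$. Therefore $v^h_t=\div(a^h\n v^h+G^h)$ locally, where $a^h$ is an average of values of $\partial_z\cA$ and $|G^h|\le C(1+|v^h|)$. Testing by $v^h\eta^2$ with $\eta\in C_c^\infty(Q)$ bounds $\n v^h$ in $L^2_{loc}$ uniformly in $h$, so $D^2v\in L^2_{loc}(Q)$. The chain rule now gives \eqref{diff} with $G=\pm(\partial_{x_i}\cA+\partial_{x_i}v\,\partial_s\cA+\cB\,\mathbf e_i)$. The bound on $G$ follows from \eqref{A2}.
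\end{proof}

The next proposition is the key step.

\begin{proposition}\label{conv}
If $\nu_0$ is small enough, then $\cE:=\iint H(\n v-\n u_\eps)\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Write $e=v-u_\eps$ and $Z=Z(\n v)$. Note that $\cE$ is finite, since $\n e\in L^2(Q)$. As $Z\le n$,
\[
\cB e\le-(c_3+2^p)F_\eps Z^{p-1}|e|+c_4n^{-1}F_\eps .
\]
Subtract \eqref{ueps} from \eqref{pen}, test by $e$, and discard the nonnegative term coming from $e_t$. The part of the penalty containing $c_3$ cancels the last term of \eqref{A3}, and we are left with
\[
c_2\cE\le\iint|\rho_\eps||\n e|+\iint\beta|e|+\frac{c_4}n\iint F_\eps,
\qquad\beta:=\big(|b_\eps|-2^pF_\eps Z^{p-1}\big)_+ .
\]
By (a) and the symmetry of $I$, $\iint\beta|e|\le\g\iint(I\beta)|\n e|$. Set $\Phi=|\rho_\eps|+\g I\beta$. Since $\beta\le|b_\eps|$, \eqref{n} gives $\|\Phi\|_\infty\le\g\eps n\le\g\eps n^{p-1}$. Hence, by \eqref{H},
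\begin{equation}\label{energy}
c_2\cE\le\iint\Phi|\n e|+o(1)\le\|\Phi\|_{p'}\,\cE^{1/p}+\g\eps\,\cE+o(1).
\end{equation}

It remains to estimate $I\beta$. Let $j_\eps$ be the mollifier in $(x,t)$. For $Y=(y,\tau)$ in its support put
\[
\phi_Y(X)=m(\n e(X))+|\n u(X-Y)-\n u_\eps(X)| .
\]
By \eqref{H} and the continuity of translations in $L^p$, $\|\phi_Y\|_p\le\cE^{1/p}+o(1)$ uniformly in $Y$. Since $|\n u_\eps|\le n$, we have $|\n u_\eps|=m(\n u_\eps)\le Z+m(\n e)$, and so $|\n u(X-Y)|\le Z(X)+\phi_Y(X)$. Using \eqref{F}, $g\le F$ and $Z\ge1$, we get
\[
|b(X-Y)|\le2^pF(x-y)Z(X)^{p-1}+2^pg(x-y)\phi_Y(X)^{p-1}.
\]
Integration against $j_\eps(Y)\,dY$ shows that
\[
\beta(X)\le2^p\int g(x-y)\phi_Y(X)^{p-1}j_\eps(Y)\,dY .
\]
By \eqref{small}, Lemma~\ref{hardy} applies on $B$ to each translate $g(\cdot-y)$, with $\omega\le\nu_0$. We use it for each $t$, together with Minkowski's inequality and \eqref{rho}:
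\[
\|\Phi\|_{p'}\le\|\rho_\eps\|_{p'}+\g\nu_0^{1/p'}\sup_Y\|\phi_Y\|_p^{p-1}\le\g\nu_0^{1/p'}\cE^{1/p'}+o(1).
\]
Thus \eqref{energy} becomes
\[
c_2\cE\le\g\big(\nu_0^{1/p'}+\eps\big)\cE+o(1)\big(\cE^{1/p}+1\big),
\]
where $o(1)\to0$ as $\eps\to0$. If $\g\nu_0^{1/p'}\le c_2/2$, this forces $\cE\to0$.
\end{proof}

\section{Boundedness of the gradient. Proof of Theorems~\ref{main} and~\ref{local}}

We keep the notation of Section~\ref{sec-approx} and estimate $\n v$ uniformly in $\eps$.

\begin{proposition}\label{bound}
If $\nu_0$ is small enough, then
\[
\esssup_{Q_{R/2}}Z(\n v)\le\g+\g\Big(R^{-N-2}\iint H(\n v)\Big)^{\frac12}.
\]
\end{proposition}

\begin{proof}
Let $d(X)$ be the distance from $X$ to the complement of $Q$ in the metric $\max\{|x-x'|,|t-t'|^{1/2}\}$, whose balls are the cylinders $Q_r$. Put $\alpha=\frac{N+2}2$ and
\[
S=\esssup_Q\,d^\alpha Z(\n v).
\]
This is finite because $Z\le n$. Since $d\ge R/2$ on $Q_{R/2}$, it is enough to show that
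\begin{equation}\label{S}
S\le4R^\alpha+\g\Big(\iint H(\n v)\Big)^{\frac12}.
\end{equation}
Choose a Lebesgue point $X_1=(x_1,t_1)$ of $\n v$ at which $d^\alpha Z(\n v)>S/2$. Set $M=Z(\n v(X_1))$ and $r=d(X_1)/2\le R/2$. Then $S\le2(2r)^\alpha M$. As $d\ge r$ on $Q_r(X_1)$,
\begin{equation}\label{double}
Z(\n v)\le2^{\alpha+1}M\quad\text{a.e.\ in }Q_r(X_1).
\end{equation}

If $M\le2$, then \eqref{S} holds. Otherwise $|\n v(X_1)|\ge M/2$, and one of the functions $w=\pm\partial_{x_i}v$ satisfies $w(X_1)\ge2k$, where $k=M/(4\sqrt N)$. Since $k\le M\le n$,
\begin{equation}\label{below}
m(\n v)\ge k\quad\text{on }\{w>k\}.
\end{equation}
Define $\hat w(x,t)=w(x,t_1+M^{2-p}t)$ on $Q_r(x_1,0)$. Because $M^{2-p}\le1$, this uses only points of $Q_r(X_1)$, and $(x_1,0)$ is a Lebesgue point of $\hat w$. The function $\hat w$ satisfies \eqref{diff} with $M^{2-p}a$ and $M^{2-p}G$ in place of $a$ and $G$. By \eqref{A1}, \eqref{double} and \eqref{below}, Lemma~\ref{linear} applies to it, with $\varkappa$ depending only on $N,p,c_0,c_1$ and with $\g MF_\eps$ in place of $F$. Returning to the original time variable, we obtain
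\[
2k\le k+\g\Big(r^{-N-2}M^{p-2}\iint(w-k)_+^2\Big)^{\frac12}+\g MP^{F_\eps}(x_1,2r).
\]
By Minkowski's inequality and \eqref{small}, $P^{F_\eps}(x_1,2r)\le\nu_0$. So the last term is at most $k/2$ when $\nu_0$ is small. By \eqref{below}, $M^{p-2}(w-k)_+^2\le\g H(\n v)$. Therefore $r^\alpha M\le\g\big(\iint H(\n v)\big)^{1/2}$, which gives \eqref{S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Fix $\nu_0$ so that Propositions~\ref{conv} and~\ref{bound} hold, and let $\eps\to0$. By \eqref{H},
\[
\|\n v-\n u_\eps\|_1\le|Q|^{1/p'}\cE^{1/p}+\cE\to0 .
\]
Hence $\n v\to\n u$ a.e.\ along a sequence. Since $n\to\infty$, also $Z(\n v)\to1+|\n u|$ a.e.\ along this sequence. Next, $H$ increases with $|z|$ and $H(2z)\le2^pH(z)$, so
\[
\iint H(\n v)\le2^p\Big(\cE+\iint|\n u_\eps|^p\Big)\to2^p\iint|\n u|^p .
\]
Now \eqref{est} follows from Proposition~\ref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
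Take $\nu=\nu_0/2$ and $(x_0,t_0)\in\Om_T$. By \eqref{cond} there is $R>0$ such that $Q_{2R}=Q_{2R}(x_0,t_0)\Subset\Om_T$ and
\[
\sup_{x\in B_{2R}(x_0)}\Big[W_p^{g^p}(x,8R)+P^{g+g_1+g_2+f_1}(x,8R)\Big]<\nu,\qquad
\sup_{x\in B_{2R}(x_0)}P^{f+f_2}(x,8R)<\infty .
\]
Let $U=\esssup_{Q_{2R}}|u|$. We rescale as in \cite[Corollary~1.4]{LSS}. For $\lambda\ge1$ put $t'=t_0+\lambda^{2-p}(t-t_0)$ and
\[
\tilde u(x,t)=\lambda^{-1}u(x,t'),\qquad
(\tilde\A,\tilde b)(x,t,s,z)=\lambda^{1-p}(\A,b)(x,t',\lambda s,\lambda z).
\]
Then $\tilde u$ solves \eqref{eq} with $(\tilde\A,\tilde b)$ in a neighbourhood of $\overline{Q_{2R}}$, and \eqref{s1} holds with the same $c_0,c_1$. By \eqref{s2} and \eqref{s3}, condition \eqref{F} holds with
\[
F=g+g_1+g_2+f_1+\lambda^{1-p}\big(f_2+(1+U^{p-1})f\big).
\]
For large $\lambda$ this $F$ satisfies \eqref{small}. By Theorem~\ref{local}, $\n\tilde u$ is bounded in $Q_{R/2}$, so $\n u$ is bounded in a neighbourhood of $(x_0,t_0)$.
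\end{proof}

\end{document}
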